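# Tight Black-Box Bounds on the Stretch of Pseudorandom Isometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pseudorandom isometry (PRI) with stretch $s$ maps $\lambda$ qubits to $\lambda+s$ qubits. The case $s=0$ is a pseudorandom unitary (PRU). Gulati, Lin, Morimae and Yamada separated PRIs with $O(\log\lambda)$ stretch and $O(\log\lambda)$ ancillas from pseudorandom function-like state generators (PRFSGs) and from PRIs with $\Omega(\lambda)$ stretch. Hhan later removed the ancilla restriction in the case of PRUs versus PRFSGs. We determine which stretch black-box constructions can achieve, with no restriction on ancillas:

1. PRIs with stretch $t$ do not give PRIs with stretch $(1-\varepsilon)t$, for every regular $t$ between $\omega(\log\lambda)$ and $O(\lambda)$. In particular, they do not give PRUs.
2. PRFSGs with $\lambda$-bit inputs and $c\lambda$-qubit outputs give PRIs with stretch $(2c+\varepsilon)\lambda$, but not $(2c-\varepsilon)\lambda$.
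3. General PRFSGs are equivalent to PRIs with stretch $\lambda^{1+\varepsilon}$, but do not give PRIs with stretch $\lambda^{1+o(1)}$.

Here PRFSGs are quantumly accessible. The separations rest on a bound on the dimension of the subspace that a nearly pure Choi state can explore as the oracle varies. We prove it by controlling the derivatives of all orders of the Choi state.

## 1 Introduction

In classical cryptography, the shape of a pseudorandom function hardly matters. Its input and output lengths can be changed at will [GGM86], and it can be turned into a permutation [LR88].

Quantum cryptography has three main counterparts of pseudorandom functions. A pseudorandom unitary (PRU) [JLS18] imitates a Haar random unitary. A pseudorandom isometry (PRI) with stretch $s$ [AGKL24] imitates a Haar random isometry from $\lambda$ qubits to $\lambda+s$ qubits. A pseudorandom function-like state generator (PRFSG) [AQY22, AGQY22] imitates a table of independent Haar random states.

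Gulati, Lin, Morimae and Yamada [GLMY25] asked whether these notions are equivalent. They showed that neither PRFSGs nor PRIs with $\Omega(\lambda)$ stretch give PRIs with $O(\log\lambda)$ stretch in a black-box way, provided the construction has only $O(\log\lambda)$ ancilla qubits. Hhan [Hha26] separated PRUs from PRFSGs without any bound on ancillas. These theorems do not say whether PRIs give unrestricted PRUs, and they do not exclude any superlogarithmic stretch. We therefore ask:

> *How small a stretch can be obtained from a given PRI or PRFSG?*

### 1.1 Our Results

We answer this question with matching bounds. In all our impossibility results, the constructed algorithm may be an arbitrary efficient channel, with any number of ancillas and intermediate measurements. It only has to resist non-adaptive forward queries. The given primitive is adaptively secure, and PRFSGs are quantumly accessible. Inequalities between length functions are meant for all large $\lambda$.

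Call $t$ *regular* if $t=\lceil f\rceil$, where $f=\omega(\log\lambda)$ and, for large $\lambda$, $f(\lambda)$ is nondecreasing and $f(\lambda)/\lambda$ is nonincreasing. Examples of $f$ are $\log^2\lambda$, $\sqrt\lambda$ and $c\lambda$.

**Theorem 1.1.** *Let $t$ be regular and $\varepsilon>0$. There is no black-box construction of non-adaptive PRIs with stretch $s\le(1-\varepsilon)t$ from PRIs with stretch $t$. In particular, there is none of non-adaptive PRUs.*

We use the notion of black-box construction from [CM24, CCS24, GLMY25], with more kinds of queries allowed.

**Definition 1.2.** A black-box construction of a primitive $\mathcal Q$ from a primitive $\mathcal P$ is a pair $(\mathsf C,\mathsf R)$ of quantum polynomial-time (QPT) oracle algorithms such that the following hold for every unitary implementation $\tilde G$ of a correct instance of $\mathcal P$.

1. $\mathsf C^{\tilde G}$ is a correct instance of $\mathcal Q$.
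2. If $\tilde{\mathcal A}$ is a unitary implementation of an adversary breaking $\mathsf C^{\tilde G}$, then $\mathsf R^{\tilde{\mathcal A},\tilde G}$ breaks $\tilde G$.

The implementations may depend on an oracle. Access to a unitary includes its inverse, conjugate and transpose, and their controlled versions.

For PRFSGs, the answer depends on the ratio of output length to input length.

**Theorem 1.3.** *Let $c>0$ be rational and $\varepsilon>0$. From PRFSGs with $\lambda$-bit inputs and $\lceil c\lambda\rceil$-qubit outputs, there is a black-box construction of PRIs with any stretch $s\ge(2c+\varepsilon)\lambda$. There is none of non-adaptive PRIs with stretch $s\le(2c-\varepsilon)\lambda$.*

**Theorem 1.4.** *If $s\ge\lambda^{1+\varepsilon}$ for some $\varepsilon>0$, then PRFSGs and PRIs with stretch $s$ can be constructed from each other in a black-box way. If $s\le\lambda^{1+o(1)}$ is computable in time $\mathrm{polylog}(\lambda)$, there is no black-box construction of non-adaptive PRIs with stretch $s$ from PRFSGs, even from those with $\lambda$-bit inputs and $\lambda^2$-qubit outputs.*

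The two halves of Theorem 1.3 together show that the output of a PRFSG cannot be shortened.

**Corollary 1.5.** *Let $0<c'<c$ be rational. Among PRFSGs with $\lambda$-bit inputs, there is no black-box construction of output length $\lceil c'\lambda\rceil$ from output length $\lceil c\lambda\rceil$.*

The impossibility results follow from three unitary oracle separations (Theorems 6.1, 6.2 and 7.1), as explained in Appendix A. The table compares them with earlier work.

| Given primitive | Excluded before | Stretch excluded here | Stretch achievable |
|---|---|---|---|
| PRFSGs | PRUs [Hha26]; $O(\log\lambda)$ stretch with $O(\log\lambda)$ ancillas [GLMY25] | $\lambda^{1+o(1)}$ | $\lambda^{1+\varepsilon}$ |
| PRFSGs, $\lambda$ bits to $c\lambda$ qubits | nothing beyond the row above | $(2c-\varepsilon)\lambda$ | $(2c+\varepsilon)\lambda$ |
| PRIs with regular stretch $t$ | for $t=\Omega(\lambda)$: $O(\log\lambda)$ stretch with $O(\log\lambda)$ ancillas [GLMY25] | $(1-\varepsilon)t$ | $t$ (trivially) |

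We do not decide whether PRIs with $O(\log\lambda)$ stretch give PRUs.

### 1.2 Technical Overview

Our oracle has one *level* for each $n$. A level is a table of Haar random isometries with stretch $m$, and the table has $2^{\ell+m}$ matrix entries in total. For a table of states, $\ell$ is the length of the address.

**Breaking PRIs.** Consider a candidate with stretch $s$ and Choi state $J$. If $J$ is noticeably mixed, swap tests break it. Suppose instead that $J$ is nearly pure.

Heuristically, each useful call to the table leaves $m$ new qubits in the output, so there are at most $s/m$ such calls. The Choi vector should then behave like a polynomial of degree $s/m$ in the table entries. Such a polynomial takes its values in a fixed subspace of dimension about $2^{s+s\ell/m}$. The whole space has dimension $2^{s+2\lambda}$, so we expect an attack whenever $s<2\lambda m/\ell$.

A circuit with a large workspace can make many more than $s/m$ calls, and can uncompute or discard the results. To make the count rigorous, we replace the table entries by Gaussians and expand $J$ in Hermite polynomials. The total squared weight of this expansion is the average purity. We bound it in two ranges.

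* The weight at high degree is small in terms of $2^s$. This follows from bounds on derivatives of all orders, in which the dimension of the workspace never appears.
* The weight at low degree is controlled by $\|\mathbb EJ\|_2^2$. This follows from positivity of $J$ and hypercontractivity.

After we project away the leading eigenvectors of $\mathbb EJ$, both weights are small. A nearly pure $J$ must therefore lie mostly in the span of those eigenvectors. The adversary tests for this span, for all keys at once.

**Constructing PRIs.** A coherent query to a table of random states dephases the address. Dephasing $\lambda$ qubits in two conjugate bases makes them maximally mixed. With $d$-bit addresses and $m$-qubit states, this costs about $2\lambda m/d$ output qubits. Adding a short tag in uniform superposition to every address then gives security against many adaptive queries. The cost matches the bound above.

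**Choosing the levels.** A candidate could exploit levels that are much shorter than $\lambda$ but too long for tomography. For Theorems 1.1 and 1.4 we remove this option along a sparse sequence of security parameters $\lambda$. We replace the troublesome levels $n\le\lambda^{o(1)}$ by tables on $O(\log\lambda)$ qubits. These remain secure at parameter $n$, but can be learned in time $\mathrm{poly}(\lambda)$.

### 1.3 Related Works

**Comparison with [Hha26].** The idea of differentiating the Choi state with respect to the oracle is due to Hhan, who combines it with a purity test. He uses first derivatives and a Poincaré inequality to show that a nearly pure Choi state of a PRU candidate hardly depends on the long oracle states. Our Lemma 5.6 is a version of his estimate.

That conclusion is false once the stretch reaches the length of one oracle state, since the candidate can simply output the state. Lemmas 5.4 and 5.5, and the resulting dimension bound, are our tools for this regime. Hhan's separation also follows from our results (Remark 7.2).

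**Comparison with other works.** Our swap oracle is a common generalization of the two oracles of [GLMY25]. The version for states also appears in [BHMV25], which separates ancilla-free PRUs from PRFSGs. From [GLMY25] we also take the plan of learning short levels and then testing the support of Choi states. Security relative to the oracle follows Kretschmer's template [Kre21].

Superposed tags are a known device. Metger, Poremba, Sinha and Yuen [MPSY24] use them to obtain adaptive PRIs from classical pseudorandomness. Ananth and Goldin [AG25] use them to pass from one copy or query to many; see also [BZ26]. Lemma 4.2 is a variant of this idea, and our contribution there is to instantiate it from PRFSGs at optimal cost. Finally, [CCL+26] proves a separation for a different notion of stretch, the output length of single-copy pseudorandom states.

## 2 Preliminaries

### 2.1 Basic Notations

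Logarithms are binary. Length functions are polynomially bounded and computable in time $\mathrm{poly}(\lambda)$. The norms $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ on matrices are the trace, Frobenius and operator norms. The Choi state of a channel is its output on half of a maximally entangled state.

Let $\iota$ denote the map $|z\rangle\mapsto|z\rangle|0^m\rangle$. A *Haar isometry* on $q$ qubits with stretch $m$ is $U\iota$ for a Haar random unitary $U$ on $q+m$ qubits. For $q=0$ it is a Haar random unit vector.

For multi-indices we write $|\alpha|=\sum_a\alpha_a$, $\alpha!=\prod_a\alpha_a!$, $\gamma^\alpha=\prod_a\gamma_a^{\alpha_a}$ and $\binom\beta\alpha=\prod_a\binom{\beta_a}{\alpha_a}$.

### 2.2 Useful Facts

**Lemma 2.1** (see [O'D14, Chapters 9 and 11]). *Let $\xi$ be a standard real Gaussian vector. Let $K(\xi)=\sum_\beta K_\beta h_\beta(\xi)$ be a matrix-valued polynomial, expanded in orthonormal Hermite polynomials.*

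1. $\mathbb E\|\partial^\alpha K\|_2^2/\alpha!=\sum_\beta\binom\beta\alpha\|K_\beta\|_2^2$.
2. *If the pairs $(\xi_a,\xi'_a)$ are independent standard Gaussian pairs with correlations $\rho_a$, then $\mathbb E\operatorname{Tr}[K(\xi)^\dagger K(\xi')]=\sum_\beta\rho^\beta\|K_\beta\|_2^2$.*
3. *A real polynomial $P$ of degree at most $k$ satisfies $\|P\|_{L^2}\le3^k\|P\|_{L^1}$.*

Item 3 follows from $\|P\|_{L^4}\le3^{k/2}\|P\|_{L^2}$ and Hölder's inequality.

We use the operator Cauchy–Schwarz inequality
$$\Big(\sum_{i=1}^NA_i\Big)^\dagger\Big(\sum_{i=1}^NA_i\Big)\preceq N\sum_{i=1}^NA_i^\dagger A_i.\tag{1}$$
For a family $A=(A_i)_i$ of matrices, put
$$\operatorname{col}(A)=\Big\|\sum_iA_i^\dagger A_i\Big\|_\infty,\qquad\operatorname{row}(A)=\Big\|\sum_iA_iA_i^\dagger\Big\|_\infty.$$
Both quantities are submultiplicative under forming the family $(A_iB_j)_{i,j}$. For example, $\sum_{i,j}B_j^\dagger A_i^\dagger A_iB_j\preceq\operatorname{col}(A)\sum_jB_j^\dagger B_j$.

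**Theorem 2.2** ([HKOT23], followed by standard gate synthesis). *Given access to a $D$-dimensional unitary, one can compute in time $\mathrm{poly}(D,1/\zeta,\log(1/\eta))$ a circuit that, with probability at least $1-\eta$, is within diamond distance $\zeta$ of it.*

### 2.3 The Haar Measure

**Theorem 2.3** ([Mec19, Theorem 5.17]). *Let $f$ be a real function of independent Haar unitaries of dimension at least $D$. If $f$ is $L$-Lipschitz in the $\ell^2$-sum of Frobenius norms, then $\Pr[f\ge\mathbb Ef+\delta]\le\exp(-(D-2)\delta^2/(24L^2))$.*

**Lemma 2.4** ([GLMY25, Section 6.2]). *Let $J$ be the Choi state of a Haar isometry on $\nu$ qubits with stretch $s$, and let $\psi$ be a Haar state on $2\nu+s$ qubits. If $h^2\le2^{\nu+s}$, then $\|\mathbb EJ^{\otimes h}-\mathbb E\psi^{\otimes h}\|_1=O(h^2/2^{\nu+s})$.*

A *Gaussian matrix* with stretch $m$ is a $2^{q+m}\times2^q$ matrix $G$ of independent circular complex Gaussians with variance $2^{-(q+m)}$. Its polar part $V=G(G^\dagger G)^{-1/2}$ is a Haar isometry.

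**Lemma 2.5.** *Let $G_1,\dots,G_N$ be Gaussian matrices with stretch at least $\mu\ge1$ and polar parts $V_i$. Put $\Delta=\max_i\|G_i-V_i\|_\infty$ and $b=\sqrt2+\sqrt{2\ln(2N)}$. For $0\le y\le2^{\mu/2}/b$,*
$$\mathbb Ee^{y\Delta}\le1+O(yb2^{-\mu/2}).$$

*Proof.* Write $G=2^{-(q+m)/2}ZY$, where $Z$ is a standard real Gaussian $2^{q+m}\times2^{q+1}$ matrix and $Y=2^{-1/2}\binom{I}{\mathrm iI}$ is an isometry. By [DS01, Theorem II.13], except with probability $2e^{-v^2/2}$, all singular values of $Z$ are within $2^{(q+1)/2}+v$ of $2^{(q+m)/2}$. In that case $\|G-V\|_\infty\le(\sqrt2+v)2^{-m/2}$.

A union bound gives $\Pr[2^{\mu/2}\Delta>b+v]\le e^{-v^2/2}$. Hence $\mathbb Ee^{y\Delta}=O(1)$ at $y=2^{\mu/2}/b$, and convexity in $y$ gives the claim. ∎

### 2.4 Cryptographic Primitives

One definition covers all the primitives we need.

**Definition 2.6.** A *$(d,q,m)$-generator* is a QPT algorithm that, given a classical key $k$, applies an isometry
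$$F_k=\sum_{x\in\{0,1\}^d}|x\rangle\langle x|\otimes V_{k,x},$$
where each $V_{k,x}$ maps $q$ qubits to $q+m$ qubits. The *ideal map* has the same form, with independent Haar isometries. We require that every QPT adversary with classical advice and adaptive quantum queries has negligible advantage in distinguishing $F_k$, for uniform $k$, from the ideal map.

A *PRI with stretch $s$* is a $(0,\lambda,s)$-generator, and a *PRU* is the case $s=0$. A *PRFSG* is a $(d,0,m)$-generator with $d=\omega(\log\lambda)$ and $m\ge1$.

Thus a PRFSG implements $|x\rangle\mapsto|x\rangle|\phi_k(x)\rangle$ coherently, as in the security game of [AGQY22, GLMY25]. Our constructions rely on this coherence.

For impossibility results we allow more. A *candidate* with input length $\nu$ and stretch $s$ is any QPT algorithm that, given a classical key, applies a channel from $\nu$ qubits to $\nu+s$ qubits. Unless stated otherwise, $\nu=\lambda$. We say that *non-adaptive PRIs with stretch $s$ do not exist* if every such candidate can be distinguished from a Haar isometry, with non-negligible advantage, by a uniform QPT adversary making parallel queries.

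## 3 Separation Oracle

A *profile* is a tuple $(\kappa,d,q,m)$ of length functions of $n$ such that $\kappa=\omega(\log n)$ and $q+m=\omega(\log n)$. We put $\ell=\kappa+d+2q$.

**Definition 3.1 (Swap oracle).** For each level $n$ and each $i\in\{0,1\}^{\kappa(n)+d(n)}$, sample an independent Haar isometry $V_{n,i}$ on $q(n)$ qubits with stretch $m(n)$. Define
$$B_n=\sum_i|i\rangle\langle i|\otimes\big(|0\rangle\otimes\iota-|1\rangle\otimes V_{n,i}\big),\qquad\mathcal S_n=I-B_nB_n^\dagger.$$

Since $B_n/\sqrt2$ is an isometry, $\mathcal S_n$ is a reflection. It exchanges $|i\rangle|0\rangle\iota|\psi\rangle$ and $|i\rangle|1\rangle V_{n,i}|\psi\rangle$. Algorithms may use controlled-$\mathcal S_n$ and its complex conjugate, which also gives them inverses and transposes. The *width* of level $n$ is the number $\kappa+d+q+m+2$ of qubits of these gates.

QPT algorithms are uniform families of circuits made of Clifford, $\pi/8$ and oracle gates, with measurements deferred. A query to level $n$ costs at least $n$ steps. Controlled gates let a circuit choose its levels adaptively. A circuit is *$T$-bounded* if its numbers of gates and qubits, and the indices of its oracle gates, are at most $T$.

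*Remark 3.2.* Replacing the $V_{n,i}$ by isometries $V'_{n,i}$ changes $\mathcal S_n$ by at most $2\sqrt2\max_i\|V_{n,i}-V'_{n,i}\|_\infty$ in operator norm. So the output state of a $T$-query circuit is, in trace norm, an $O(T)$-Lipschitz function of the underlying Haar unitaries.

The second part of the oracle performs the adversary's measurement.

**Definition 3.3 (Helper oracle).** We define $\mathcal U_L$ by induction on $L$. Call $w\in\{0,1\}^L$ valid if it is a padded encoding of a tuple $(C,\nu,s,R,h)$ such that:

* $C$ is a keyed circuit from $\nu$ qubits to $\nu+s$ qubits, which may use $\mathcal S$ and the $\mathcal U_{L'}$ with $L'<L$;
* $R\le2^{2\nu+s}$ and $h(2\nu+s)<L$.

For each key $k$, average the Choi state of $C(k,\cdot)$ over a fresh sample of $\mathcal S$. Let $Q_k$ project onto $R$ leading eigenvectors of this average, with ties broken in a fixed way. On $h$ Choi registers, let $Q_k^{\rm maj}$ project onto the event that at least $h/2$ of the measurements $\{Q_k,I-Q_k\}$ give $Q_k$. Let $P_w$ project onto the span of the ranges of all $Q_k^{\rm maj}$, and tensor it with an identity so that it acts on $L-1$ qubits. For invalid $w$ put $P_w=0$. Then
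$$\mathcal U_L=\sum_w|w\rangle\langle w|\otimes\big(P_w\otimes\mathrm{NOT}+(I-P_w)\otimes I\big).$$

The separation oracle is $\mathcal O=(\mathcal S,\mathcal U)$, with the same kinds of access to both parts. Candidates and adversaries may both query $\mathcal U$. It depends on the profile but not on the sample of $\mathcal S$. We need no bound on its complexity, because security will rest on query bounds alone.

## 4 Constructing PRIs and PRFSGs

### 4.1 Generators Relative to the Oracle

**Theorem 4.1.** *For every profile, with probability $1$, a $(d,q,m)$-generator exists relative to $\mathcal O$.*

*Proof.* At security parameter $n$, with key $k\in\{0,1\}^\kappa$, one query to $\mathcal S_n$ implements $F_k=\sum_x|x\rangle\langle x|\otimes V_{n,(k,x)}$. Fix a $T$-bounded adversary, its advice, and all levels other than $n$. Let $\mathsf{Adv}$ be its signed advantage, as a function of level $n$.

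In the ideal game the challenge uses fresh isometries $V'_x$. Overwrite each $V_{n,(k,x)}$ by $V'_x$, for a uniform $k$. Averaged over level $n$, the result is exactly the real game.

Let $p_{j,k}$ be the weight that the $j$-th query to level $n$ puts on prefix $k$ in the ideal game. By the hybrid argument of [BBBV97], overwriting moves the final vector by at most $2\sum_j\sqrt{p_{j,k}}$. Since $\sum_kp_{j,k}\le1$, we get $|\mathbb E\,\mathsf{Adv}|=O(T2^{-\kappa/2})$.

By Remark 3.2 and Theorem 2.3,
$$\Pr\big[|\mathsf{Adv}-\mathbb E\,\mathsf{Adv}|\ge2^{-(q+m)/4}\big]\le2\exp\big(-\Omega(2^{(q+m)/2}/T^2)\big).$$
As $2^{q+m}$ is superpolynomial, this remains summable in $n$ after a union bound over at most $2^{T+1}$ advice strings. The Borel–Cantelli lemma, applied to each of the countably many adversaries, finishes the proof. ∎

### 4.2 PRIs from PRFSGs

Call a random $N'\times N$ matrix $A$ *depolarizing* if:

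1. $e^{\mathrm i\theta}A$ has the same distribution as $A$ for every real $\theta$;
2. $\mathbb E[AMA^\dagger]=\operatorname{Tr}(M)I/N'$ for every matrix $M$.

The following lemma is proved in Section 4.3.

**Lemma 4.2.** *Let $\tau\ge1$, and let $(A_u)_{u\in\{0,1\}^\tau}$ be independent depolarizing isometries between two fixed qubit registers. An algorithm making $T$ adaptive queries distinguishes*
$$A=2^{-\tau/2}\sum_u|u\rangle\otimes A_u$$
*from a Haar isometry with advantage $O(T2^{-\tau/2})$.*

**Theorem 4.3.** *Let $G$ be a PRFSG with input length $d(n)$ and output length $m(n)$. Let $\delta>0$ be a rational constant such that $n=\lceil\lambda^\delta\rceil$ satisfies $d(n),m(n)\le\sqrt\lambda$. For every $\varepsilon>0$ and every stretch*
$$s\ge(2+\varepsilon)\lambda\,m(n)/d(n),$$
*there is a black-box construction of a PRI with stretch $s$ from $G$.*

*Proof.* Write $d=d(n)$ and $m=m(n)$, and set
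$$\tau=\big\lfloor\sqrt{d\lceil\log\lambda\rceil}\big\rfloor,\quad b=d-\tau-\lceil\log s\rceil,\quad L=\Big\lfloor\frac{s-\tau}{2m}\Big\rfloor,\quad e=s-\tau-2Lm.$$
Since $d=\omega(\log\lambda)$, we have $\tau=\omega(\log\lambda)$ and $b=(1-o(1))d$. The bounds on $s,d,m$ then give $Lb\ge\lambda+2m>\lambda+e$ for large $\lambda$.

The PRI uses a single key $k$ of $G$ and acts as follows.

1. Append $e$ zero qubits to the input. Divide these $\lambda+e$ data qubits into $L$ blocks of at most $b$ qubits, some possibly empty.
2. Prepare a $\tau$-qubit tag $u$ in uniform superposition.
3. For $j=1,\dots,L$, call $G_k$ coherently on the address $(j,u,\text{block }j)$, padded to $d$ bits.
4. Apply a Hadamard gate to each data qubit.
5. For $j=1,\dots,L$, call $G_k$ coherently on $(L+j,u,\text{block }j)$.
6. Output the tag, the data and the $2L$ generated states.

This is an isometry with stretch $e+\tau+2Lm=s$.

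Replacing $G_k$ by the ideal map changes an efficient adversary's acceptance probability negligibly. The reduction takes $\lambda$ as advice and runs the steps above with its own oracle.

With the ideal map, the isometry has the form in Lemma 4.2. The $A_u$ are independent because different tags use different addresses. Multiplying all vectors with address $(1,u,\cdot)$ by $e^{\mathrm i\theta}$ proves condition 1.

For condition 2, note that the $2L$ calls use disjoint sets of addresses. On average, each call dephases its block and appends a maximally mixed register. The data are therefore dephased, Hadamard transformed and dephased again, which leaves them maximally mixed. Lemma 4.2 now gives security. ∎

In Section 7 we also need a version that starts from a table of unitaries.

**Lemma 4.4.** *Let $d,t=\omega(\log\lambda)$ and $1\le q\le\lambda$. There is an efficient circuit that, given the ideal map with parameters $(d,q,0)$, implements an isometry on $\lambda$ qubits with stretch $t$. Polynomially many adaptive queries distinguish it from a Haar isometry with negligible advantage.*

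*Proof.* Prepare a tag $u$ of length $\tau=\min\{t,\lfloor d/2\rfloor\}$ in uniform superposition, and append $t-\tau$ zero qubits to the input. Cover the data qubits by at most $\lambda+t$ blocks of exactly $q$ qubits, allowing overlaps. Apply the unitary with address $(j,u)$ to block $j$. For large $\lambda$ these addresses fit in $d$ bits.

The resulting $A_u$ are independent and phase invariant. On average each call replaces its block by the maximally mixed state, so they are depolarizing. Apply Lemma 4.2. ∎

The converse direction is known [AGQY22, AGKL24]. We include a proof for quantum access.

**Lemma 4.5.** *A PRI with stretch $s=\omega(\log\lambda)$ gives, in a black-box way, a PRFSG with $\lambda$-bit inputs and $(\lambda+s)$-qubit outputs.*

*Proof.* Use $|x\rangle\mapsto|x\rangle V_k|x\rangle$. By security we may replace $V_k$ by the polar part $V$ of a Gaussian matrix $G$. The normalized columns of $G$ are independent Haar vectors. Each is within $2\Delta$ of the corresponding column of $V$, and $\mathbb E\Delta=O(2^{-s/2})$ by Lemma 2.5. So $T$ queries give advantage $O(T2^{-s/2})$. ∎

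Theorem 4.3 gives the positive part of Theorem 1.3. If $\delta$ is so small that also $m(n)\le\lambda^{\varepsilon/2}$, it gives every stretch $s\ge\lambda^{1+\varepsilon}$. Together with Lemma 4.5, this proves the equivalence in Theorem 1.4.

### 4.3 Proof of Lemma 4.2

We may assume that $T2^{-\tau/2}$ is below a small constant. Purify the algorithm. For arbitrary matrices $A_u$, its final vector is
$$|\Psi\rangle=2^{-\tau T/2}\sum_{\mathbf u}|\Psi_{\mathbf u}\rangle,$$
where $|\Psi_{\mathbf u}\rangle$ results from answering the $j$-th query with $|u_j\rangle\otimes A_{u_j}$. Split this as $|\Psi^{\rm dist}\rangle+|\Psi^{\rm rest}\rangle$ according to whether $u_1,\dots,u_T$ are distinct.

Let the $A_u$ be any independent depolarizing matrices with finite moments. By condition 1, $\mathbb E|\Psi_{\mathbf u}\rangle\langle\Psi_{\mathbf u'}|=0$ unless $\mathbf u$ and $\mathbf u'$ agree as multisets. The cross terms therefore vanish, and
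$$\mathbb E|\Psi\rangle\langle\Psi|\succeq\sigma:=\mathbb E|\Psi^{\rm dist}\rangle\langle\Psi^{\rm dist}|.$$
In each surviving term of $\sigma$, every $A_u$ that occurs does so once in the ket and once in the bra. By independence and condition 2, $\sigma$ is the same for all such ensembles.

If the $A_u$ are isometries, the vectors $|\Psi_{\mathbf u}\rangle$ are orthonormal. This is seen by cancelling the queries from last to first. Hence $\operatorname{Tr}\sigma\ge1-T^22^{-\tau}$, and the algorithm's average output is within $T^22^{-\tau}$ of $\sigma$ in trace norm.

Now let $A$ be a Gaussian matrix. Its rescaled blocks $A_u$ are independent and depolarizing, so the average output $\sigma_G$ satisfies $\sigma_G\succeq\sigma$. Let $\sigma_H$ be the average output for its polar part, which is a Haar isometry. The stretch is at least $\tau$, so Lemma 2.5 gives
$$\|\sigma_G-\sigma_H\|_1\le\mathbb E[e^{2T\Delta}-1]=O(T2^{-\tau/2}).$$
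It follows that $\|\sigma_G-\sigma\|_1=\operatorname{Tr}\sigma_G-\operatorname{Tr}\sigma=O(T2^{-\tau/2})$. The triangle inequality completes the proof. ∎

## 5 Breaking PRIs

### 5.1 Construction of Adversary

Fix a profile and a candidate with input length $\nu=\omega(\log\lambda)$ and stretch $s$. Let its circuit $C$ be $T$-bounded, for a polynomial $T(\lambda)\ge\lambda$. Fix rational constants $a_0>0$ and $0<\varepsilon<1$.

A level used by $C$ is *small* if its width is at most $a_0\log\lambda$, and *large* otherwise. Put
$$s'=s+10\log T,\qquad r=\max\left\{\frac{\ell(n)+8\log T}{m(n)-5\log T}\ :\ n\text{ large},\ m(n)\le s'\right\},\tag{2}$$
with $r=0$ if the set is empty.

**Theorem 5.1.** *Suppose that the following hold for infinitely many $\lambda$:*

* **(A)** *every large level has $m(n)\ge10\log T$;*
* **(B)** *$rs'\le(2-\varepsilon)\nu$.*

*With probability $1$ over $\mathcal O$, Algorithm 1 distinguishes the candidate from a Haar isometry with advantage $1-\mathsf{negl}(\lambda)$ at these $\lambda$.*

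> **Algorithm 1.** Put $h=2T$ and $R=2^{2\nu+s-\lfloor\varepsilon\nu/2\rfloor}$.
>
> 1. Learn each small-level gate of $C$ by Theorem 2.2, with $\zeta=1/(100T)$ and $\eta=2^{-\lambda}/T$. Substitute the learned circuits into $C$ to obtain $C'$.
> 2. Prepare $3h$ copies of the challenge's Choi state by parallel queries.
> 3. Run swap tests on $h$ disjoint pairs of copies. If any test fails, output $1$.
> 4. Pad $(C',\nu,s,R,h)$ to a valid string $w$. Use $\mathcal U_{|w|}$ to measure $P_w$ on the other $h$ copies, and output $1$ exactly if it accepts.

The algorithm is non-adaptive. It is QPT because small levels have polynomial dimension. Its analysis needs two lemmas, which we prove afterwards. The first is our main technical result.

**Lemma 5.2 (Dimension bound).** *Let $T$ exceed a suitable absolute constant. Consider a channel from $\nu$ qubits to $\nu+s$ qubits that consists of fixed isometries, at most $T$ swap-oracle gates, and a partial trace. Suppose that each level used has width at most $T$ and $m(n)\ge10\log T$. Define $s'$ and $r$ by (2), counting all these levels as large.*

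*Let $J$ be the Choi state, and let $Q$ project onto $R\ge T^{10}2^{(1+r)s'}$ leading eigenvectors of $\mathbb EJ$. Then*
$$\mathbb E\operatorname{Tr}[QJ]\ge\mathbb E\operatorname{Tr}[J^2]-1/T.$$

**Lemma 5.3.** *The measurement in Step 4 has the following properties.*

1. *If a state $J$ has $\operatorname{Tr}[Q_kJ]\ge3/4$ for some $k$, it accepts $J^{\otimes h}$ with probability at least $1-e^{-h/8}$.*
2. *For a Haar challenge, it accepts with negligible probability.*

*Proof of Theorem 5.1.* A Haar challenge passes every swap test, so by Lemma 5.3 the output is $1$ with negligible probability.

Now consider the real challenge. Let $J_k$ and $J'_k$ be the Choi states of $C$ and $C'$ with key $k$. By (B) and $\nu=\omega(\log\lambda)$, for large $\lambda$,
$$T^{10}2^{(1+r)s'}\le T^{20}2^{s+(2-\varepsilon)\nu}\le R.$$
The circuit $C'$ is independent of the large levels, and uses no other level. Condition on $C'$ and regard its helper gates as fixed unitaries. Lemma 5.2 shows that
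$$f_k:=\operatorname{Tr}[J_k'^2]-\operatorname{Tr}[Q_kJ'_k]$$
has mean at most $1/T$.

The function $f_k$ is $O(T)$-Lipschitz in Haar unitaries of dimension at least $T^{10}$. By Theorem 2.3 and a union bound over keys,
$$\Pr[\exists k:\ f_k>1/10]\le2^Te^{-\Omega(T^8)}\le4^{-\lambda}.$$
This probability is over both the oracle and Step 1. By Markov's inequality and Borel–Cantelli, for almost every oracle, the probability over Step 1 alone is at most $2^{-\lambda}$ at all large $\lambda$ satisfying (A) and (B).

Suppose that $f_k\le1/10$ for all $k$ and that tomography succeeds. Then $\|J_k-J'_k\|_1\le1/100$, so
$$\operatorname{Tr}[Q_kJ_k]\ge\operatorname{Tr}[J_k^2]-0.13\quad\text{for every }k.$$
If $\operatorname{Tr}[J_k^2]\le0.9$, Step 3 outputs $1$ with probability at least $1-0.95^h$. Otherwise $\operatorname{Tr}[Q_kJ_k]>3/4$, and Step 4 accepts with probability at least $1-e^{-h/8}$. ∎

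*Proof of Lemma 5.3.* Item 1 follows from $P_w\succeq Q_k^{\rm maj}$ and Hoeffding's inequality.

For item 2, put $D=2^{2\nu+s}$. Each $Q_k^{\rm maj}$ has rank at most $2^h(RD)^{h/2}$, and there are at most $2^h$ keys. For a Haar state $\psi$ in dimension $D$, we have $\|\mathbb E\psi^{\otimes h}\|_\infty=\binom{D+h-1}{h}^{-1}\le(h/D)^h$. By Lemma 2.4, the acceptance probability is at most
$$\big(4h\sqrt{R/D}\big)^h+O(h^22^{-\nu}),$$
which is negligible. ∎

### 5.2 Proof of Lemma 5.2

**The Gaussian model.** We may assume that there is at least one query, since otherwise $J$ is constant and the claim is immediate. Let $W$ be the isometry that precedes the partial trace, so that
$$W=U_{T'}O_{T'}\cdots U_1O_1U_0,\qquad T'\le T,$$
with oracle gates $O_j$ and fixed isometries $U_j$.

Take each $V_{n,i}$ to be the polar part of a Gaussian matrix $G_{n,i}$. Let $\xi=(\xi_a)$ list the real and imaginary parts of all their entries, scaled to be standard Gaussians. Level $n$ contributes $2\cdot2^{\ell(n)+m(n)}$ variables. For a variable $a$ of level $n$, write $m_a=m(n)$ and $\ell_a=\ell(n)$.

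Substitute $G_{n,i}$ for $V_{n,i}$ in Definition 3.1. This gives matrices $O_j(\xi)$ and $W(\xi)$, which are polynomials of degree at most $2$ and $2T$.

For a linear map $A$ from the input to the output and discarded registers, define the matrix
$$\mathsf X(A)=2^{-\nu/2}\sum_{z,o,g}\langle o,g|A|z\rangle\ |o,z\rangle\langle g|.$$
Here $z$, $o$ and $g$ index the input, the output and the discarded register. Then $J=\mathsf X(W)\mathsf X(W)^\dagger$, and $\|\mathsf X(A)\|_2\le\|A\|_\infty$. Put $\tilde J=\mathsf X(W(\xi))\mathsf X(W(\xi))^\dagger$.

Let $\Delta=\max_{n,i}\|G_{n,i}-V_{n,i}\|_\infty$ over the levels used, and let $\Lambda=1+\Delta$. There are at most $T2^T$ matrices, each with stretch at least $10\log T$. Lemma 2.5 gives
$$\mathbb E\Lambda^{8T}\le\mathbb Ee^{8T\Delta}\le1+O(T^{-7/2})\le1+T^{-3}\le2.\tag{3}$$
The substitution changes each gate by at most $2\sqrt2\Delta+\Delta^2\le e^{3\Delta}-1$ in operator norm. Hence $\|W(\xi)-W\|_\infty\le e^{3T\Delta}-1$, and
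$$\mathbb E\|\tilde J-J\|_1\le\mathbb E[e^{6T\Delta}-1]\le T^{-3}.\tag{4}$$

**Removing the leading eigenvectors.** Let $\tilde Q$ project onto $R$ leading eigenvectors of $\mathbb E\tilde J$. Put
$$\Pi=I-\tilde Q,\qquad X(\xi)=\Pi\,\mathsf X(W(\xi)),\qquad K(\xi)=XX^\dagger=\Pi\tilde J\Pi.$$
Let $K_\beta$ be the Hermite coefficients of $K$. Since $\operatorname{Tr}\mathbb E\tilde J\le2$, the eigenvalues of $K_0=\mathbb EK$ are at most $2/R$ and sum to at most $2$. So
$$\|K_0\|_2^2\le4/R.\tag{5}$$

Define the weights
$$\rho_a=\frac{2^{-(\ell_a+m_a)/2}}{32T},\qquad\gamma_a=\frac{2^{m_a/2}}{16T^2}.$$
Call a variable $a$ *heavy* if $m_a>s'$. Call $\beta$ heavy if $\beta_a>0$ for some heavy $a$. The next three lemmas are proved in Sections 5.3 and 5.4.

**Lemma 5.4.** $\sum_\beta\rho^\beta\|K_\beta\|_2^2\le4\|K_0\|_2^2$.

**Lemma 5.5.** $\sum_\beta\gamma^\beta\|K_\beta\|_2^2\le16\cdot2^s$.

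**Lemma 5.6.** $\sum_{\beta\text{ heavy}}\|K_\beta\|_2^2\le64T^{-8}$.

**Combining the bounds.** For $T\ge2^{10}$,
$$2\log(1/\rho_a)\le\ell_a+m_a+3\log T,\qquad2\log\gamma_a\ge m_a-5\log T.$$
By (2), every variable that is not heavy therefore satisfies $\rho_a\gamma_a^{1+r}\ge1$.

We split $\mathbb E\|K\|_2^2=\sum_\beta\|K_\beta\|_2^2$ into three parts.

* Heavy $\beta$ contribute at most $64T^{-8}$, by Lemma 5.6.
* Those with $\gamma^\beta>2^{s'}$ contribute at most $16\cdot2^{s-s'}=16T^{-10}$, by Lemma 5.5.
* Every remaining $\beta$ satisfies $1\le\rho^\beta(\gamma^\beta)^{1+r}\le\rho^\beta2^{(1+r)s'}$. By Lemma 5.4 and (5), these contribute at most $16\cdot2^{(1+r)s'}/R\le16T^{-10}$.

Thus $\mathbb E\|K\|_2^2\le T^{-6}$. With (4), this gives $\mathbb E\|\Pi J\Pi\|_2\le2T^{-3}\le1/T$.

Let $p$ be the largest eigenvalue of $J$, with unit eigenvector $\phi$. Then $p\ge\operatorname{Tr}[J^2]$ and $J\succeq p|\phi\rangle\langle\phi|$, so
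$$\operatorname{Tr}[\tilde QJ]\ge p-p\|\Pi\phi\|^2\ge\operatorname{Tr}[J^2]-\|\Pi J\Pi\|_2.$$
Taking expectations proves the claim for $\tilde Q$. It follows for $Q$, which maximizes $\operatorname{Tr}[Q\,\mathbb EJ]$ among projectors of rank $R$. ∎

### 5.3 Proof of Lemma 5.4

Let $P(\xi,\xi')=\operatorname{Tr}[K(\xi)K(\xi')]$. This polynomial has degree at most $8T$, and it is nonnegative because $K\succeq0$. Take all expectations and $L^p$ norms with $\xi,\xi'$ independent. Then $\|P\|_{L^1}=\mathbb EP=\|K_0\|_2^2$.

Let $\mathcal L$ be the density of a $\rho$-correlated pair with respect to an independent pair. By Lemma 2.1(2), the sum to be bounded equals $\mathbb E[\mathcal LP]$. Put $p=16T$. Two applications of Hölder's inequality, followed by Lemma 2.1(3), give
$$\mathbb E[\mathcal LP]\le\|\mathcal L\|_{L^p}\|P\|_{L^1}^{1-2/p}\|P\|_{L^2}^{2/p}\le3\|\mathcal L\|_{L^p}\|K_0\|_2^2.$$

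After a rotation, a pair with correlation $\rho_a$ has independent coordinates with variances $1\pm\rho_a$. The density of $N(0,v)$ with respect to $N(0,1)$ has $p$-th moment $v^{(1-p)/2}(1-(p-1)(v-1))^{-1/2}$. Since $p\rho_a\le1/2$,
$$\mathbb E\mathcal L^p=\prod_a(1-\rho_a^2)^{-(p-1)/2}\big(1-(p-1)^2\rho_a^2\big)^{-1/2}\le\exp\Big(p^2\sum_a\rho_a^2\Big).$$
Each of the at most $T$ levels contributes $2/(32T)^2$ to $\sum_a\rho_a^2$. Hence $\|\mathcal L\|_{L^p}\le e^{1/32}$, and $3e^{1/32}<4$. ∎

### 5.4 Proofs of Lemmas 5.5 and 5.6

Both proofs use the same pointwise expansion. Fix $\xi$.

**One query.** Write $O_j=I-B_jB_j^\dagger$. Here $B_j$ is the matrix of Definition 3.1 with Gaussian blocks, or its conjugate, tensored with $|1\rangle$ on the control qubit and with an identity. Its singular values have the form $\sqrt{1+\sigma^2}$ with $0\le\sigma\le\Lambda$. So
$$\|B_j\|_\infty^2\le2\Lambda^2,\qquad\|O_j\|_\infty\le\Lambda^2.\tag{6}$$

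The matrix $B_j$ is affine in $\xi$. For a variable $a$ of its level, put $E_{j,a}=\partial_aB_j$. Up to a phase and the tensor factors above, these matrices are
$$2^{-(q+m+1)/2}\,|i\rangle\langle i|\otimes|1,y\rangle\langle z|,\qquad y\in\{0,1\}^{q+m},\ z\in\{0,1\}^q,$$
and each triple $(i,y,z)$ occurs twice. Summing over $a$ gives
$$\operatorname{col}\big((E_{j,a})_a\big)\le1,\qquad\operatorname{row}\big((E_{j,a})_a\big)\le2^{-m}.\tag{7}$$
For the adjoint family the two bounds are exchanged.

**Patterns.** Give each query a left slot and a right slot. A *pattern* $\pi$ is a set of slots. A *labeling* $\mathbf a$ assigns to each slot of $\pi$ a variable from the level of its query. Obtain $W_{\pi,\mathbf a}$ from $W(\xi)$ by replacing $O_j$ with
$$-E_{j,a}B_j^\dagger,\qquad-B_jE_{j,a'}^\dagger,\qquad\text{or}\qquad-E_{j,a}E_{j,a'}^\dagger,$$
according as $\pi$ contains its left slot, its right slot, or both. Here $a$ and $a'$ are the labels of these slots. The other queries are unchanged.

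With $X_{\pi,\mathbf a}=\Pi\,\mathsf X(W_{\pi,\mathbf a})$, we have for every real vector $\theta$
$$X(\xi+\theta)=\sum_{\pi,\mathbf a}\theta_{a_1}\cdots\theta_{a_{|\pi|}}X_{\pi,\mathbf a}.\tag{8}$$
Let $w_L(\pi)$ and $w_R(\pi)$ be the sums of $m(n)$ over the left and the right slots of $\pi$, where $n$ is the level of the slot. Put $\Gamma_\pi=\sum_{\mathbf a}X_{\pi,\mathbf a}^\dagger X_{\pi,\mathbf a}$.

**Claim 5.7.** *For every pattern $\pi$,*
$$\operatorname{Tr}\Gamma_\pi\le2^{|\pi|}\Lambda^{4T}2^{-w_R(\pi)},\qquad\|\Gamma_\pi\|_\infty\le2^{|\pi|}\Lambda^{4T}2^{s-w_L(\pi)}.$$

*Proof.* Let $W_\pi=(W_{\pi,\mathbf a})_{\mathbf a}$. The labels vary independently, so submultiplicativity, (6) and (7) give
$$\operatorname{col}(W_\pi)\le2^{|\pi|}\Lambda^{4T}2^{-w_R(\pi)},\qquad\operatorname{row}(W_\pi)\le2^{|\pi|}\Lambda^{4T}2^{-w_L(\pi)}.$$
First,
$$\operatorname{Tr}\Gamma_\pi\le2^{-\nu}\sum_{\mathbf a}\|W_{\pi,\mathbf a}\|_2^2\le\operatorname{col}(W_\pi).$$
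Second, for a unit vector $g$ on the discarded register,
$$\langle g|\Gamma_\pi|g\rangle\le2^{-\nu}\operatorname{Tr}\Big[(I\otimes|\bar g\rangle\langle\bar g|)\sum_{\mathbf a}W_{\pi,\mathbf a}W_{\pi,\mathbf a}^\dagger\Big]\le2^s\operatorname{row}(W_\pi).$$
The last step uses that $I\otimes|\bar g\rangle\langle\bar g|$ has rank $2^{\nu+s}$, however large the discarded register is. ∎

*Proof of Lemma 5.5.* Write $X^{[\alpha]}=\partial^\alpha X/\alpha!$, and likewise for $K$. Define
$$\Gamma=\sum_\alpha(2\gamma)^\alpha\,\alpha!\,X^{[\alpha]\dagger}X^{[\alpha]}.$$
We have $K^{[\alpha]}=\sum_{\alpha'+\alpha''=\alpha}X^{[\alpha']}X^{[\alpha'']\dagger}$ and $\sum_{\alpha'+\alpha''=\alpha}1/(\alpha'!\,\alpha''!)=2^{|\alpha|}/\alpha!$. By Cauchy–Schwarz,
$$\alpha!\,\|K^{[\alpha]}\|_2^2\le2^{|\alpha|}\sum_{\alpha'+\alpha''=\alpha}\alpha'!\,\alpha''!\,\|X^{[\alpha']}X^{[\alpha'']\dagger}\|_2^2.$$
Multiply by $\gamma^\alpha$, sum over $\alpha$, and use $\|AB^\dagger\|_2^2=\operatorname{Tr}[A^\dagger AB^\dagger B]$. With Lemma 2.1(1), this yields
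$$\sum_\beta(1+\gamma)^\beta\|K_\beta\|_2^2=\mathbb E\sum_\alpha\gamma^\alpha\alpha!\,\|K^{[\alpha]}\|_2^2\le\mathbb E\|\Gamma\|_2^2.\tag{9}$$

By (8), $X^{[\alpha]}$ is the sum of those $X_{\pi,\mathbf a}$ whose labels form the multiset $\alpha$. If $|\alpha|=k$, there are at most $\binom{2T}{k}k!/\alpha!\le(2T)^k/\alpha!$ such terms. Put $w=w_L+w_R$. Each of these terms satisfies $\gamma^\alpha=2^{w(\pi)/2}(16T^2)^{-|\pi|}$. Inequality (1) therefore gives
$$0\preceq\Gamma\preceq\sum_\pi(4T)^{-|\pi|}\,2^{w(\pi)/2}\,\Gamma_\pi.$$
By Claim 5.7,
$$\|\Gamma_\pi\|_2\le\big(\|\Gamma_\pi\|_\infty\operatorname{Tr}\Gamma_\pi\big)^{1/2}\le2^{|\pi|}\Lambda^{4T}2^{(s-w(\pi))/2}.$$
The Frobenius norm is monotone on positive semidefinite matrices, so
$$\|\Gamma\|_2\le2^{s/2}\Lambda^{4T}\sum_\pi(2T)^{-|\pi|}\le2^{s/2}\Lambda^{4T}\Big(1+\frac1{2T}\Big)^{2T}\le e\,2^{s/2}\Lambda^{4T}.$$
By (3), the right side of (9) is at most $2e^2\,2^s\le16\cdot2^s$. ∎

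*Proof of Lemma 5.6.* By Lemma 2.1(1), the sum is at most $\mathbb E\sum_{a\text{ heavy}}\|\partial_aK\|_2^2$. Put $\Gamma'=\sum_{a\text{ heavy}}(\partial_aX)^\dagger\partial_aX$. Then
$$\sum_{a\text{ heavy}}\|\partial_aK\|_2^2\le4\operatorname{Tr}[\Gamma'X^\dagger X]\le4\Lambda^{4T}\|\Gamma'\|_\infty.$$
By (8) and (1), $\Gamma'\preceq2T\sum_\pi\Gamma_\pi$, where $\pi$ ranges over the single slots whose level has $m>s'$.

For a right slot use the first bound of Claim 5.7, and for a left slot use the second. In both cases $\|\Gamma_\pi\|_\infty\le2\Lambda^{4T}2^{s-s'}=2\Lambda^{4T}T^{-10}$. There are at most $2T$ slots, so the total is at most $32T^{-8}\,\mathbb E\Lambda^{8T}\le64T^{-8}$. ∎

## 6 Oracle Separation Between PRIs and PRFSGs

It remains to choose profiles. There are countably many candidates, so it suffices to verify conditions (A) and (B) of Theorem 5.1 for one candidate at a time.

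**Theorem 6.1.** *For every rational $c>0$ there is a profile for which, with probability $1$ over $\mathcal O$:*

1. *PRFSGs with $\lambda$-bit inputs and $\lceil c\lambda\rceil$-qubit outputs exist.*
2. *For every $\varepsilon>0$, non-adaptive PRIs with stretch $s\le(2c-\varepsilon)\lambda$ do not exist.*

*Proof.* Take $(\kappa,d,q,m)=(\lceil\sqrt n\rceil,n,0,\lceil cn\rceil)$. Item 1 is Theorem 4.1.

Level $n$ has width $O(n)$. So for any constant $A\ge10/c$, we can choose $a_0$ such that all large levels have $n\ge A\log T$. Then (A) holds, and
$$rs'\le\frac{1+8/A+o(1)}{c-5/A}\,(2c-\varepsilon+o(1))\lambda.$$
If $A$ is large enough, this is at most $(2-\varepsilon/(2c))\lambda$ for all large $\lambda$, which gives (B). ∎

This completes Theorem 1.3. It also proves Corollary 1.5: by Theorem 4.3, output length $\lceil c'\lambda\rceil$ would give stretch $\lceil(c+c')\lambda\rceil$ relative to this oracle.

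Moreover, PRIs of every stretch at least $3c\lambda$ exist relative to this oracle. Taking $c$ small shows that PRIs with any stretch $\Omega(\lambda)$, regular or not, do not give PRIs with stretch $o(\lambda)$.

The remaining two separations use the sparse sequence $\lambda_{j+1}=2^{2^{\lambda_j}}$, where $\lambda_1$ is a sufficiently large power of two. Every polynomial $T$ satisfies $T(\lambda_j)<\log\lambda_{j+1}$ for large $j$. The attack will succeed at $\lambda=\lambda_j$ for all large $j$, which is enough to make its advantage non-negligible.

**Theorem 6.2.** *Let $s\le\lambda^{1+o(1)}$ be computable in time $\mathrm{polylog}(\lambda)$. There is a profile for which, with probability $1$ over $\mathcal O$:*

1. *PRFSGs with $\lambda$-bit inputs and $\lambda^2$-qubit outputs exist.*
2. *Non-adaptive PRIs with stretch $s$ do not exist.*

*Proof.* Put $n_j=\lceil1+s(\lambda_j)/\lambda_j\rceil\log^3\lambda_j$, so that $n_j=\lambda_j^{o(1)}$. For large $\lambda_1$, the windows $\mathcal W_j=\{n:\log\lambda_j\le n<n_j\}$ are disjoint. Define
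$$(\kappa,d,q,m)(n)=\begin{cases}(\log\lambda_j,\ \log\lambda_j,\ 0,\ \log\lambda_j)&\text{if }n\in\mathcal W_j,\\(\lceil\log(n+1)\rceil^2,\ \lceil\log(n+1)\rceil^2,\ 0,\ n)&\text{otherwise.}\end{cases}$$
These functions are computable in time $\mathrm{poly}(n)$. Since $n_j=\lambda_j^{o(1)}$, we have $\kappa,d,m=\omega(\log n)$.

Theorem 4.1 gives a PRFSG. Theorem 4.3 turns it into a PRI with stretch $\lambda^2-\lambda$, and Lemma 4.5 then gives item 1.

For item 2, take $\lambda=\lambda_j$. All levels below $n_j$ have width $O(\log\lambda)$, so they are small for a suitable $a_0$. A large level thus has $n_j\le n\le T$ and lies in no window. It satisfies $m(n)\ge n_j\ge\log^3\lambda$ and $\ell(n)=O(\log^2\lambda)$. So (A) holds, and
$$rs'=O\big(s'\log^2\lambda/n_j\big)=O(\lambda/\log\lambda),$$
which gives (B). ∎

This completes Theorem 1.4.

## 7 Oracle Separation Between PRIs with Different Stretch

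The following theorem implies Theorem 1.1.

**Theorem 7.1.** *For every regular $t$ there is a profile for which, with probability $1$ over $\mathcal O$:*

1. *PRIs with stretch $t$ exist.*
2. *For every $\varepsilon>0$, non-adaptive PRIs with stretch $s\le(1-\varepsilon)t$ do not exist.*

*Proof.* Write $t=\lceil f\rceil$ as in the definition of regularity, and note that $t(n)=O(n)$. Let $n_j$ be the least $n$ with $t(n)\lceil\log n\rceil\ge\log^2\lambda_j$. Since $t(n)=\omega(\log n)$, we have $n_j=\lambda_j^{o(1)}$. Consequently
$$t(n_j)\ge\log^2\lambda_j/\lceil\log n_j\rceil=\omega(\log\lambda_j).\tag{10}$$
For large $\lambda_1$, the windows $\mathcal W_j=\{n:\log\lambda_j\le n<n_j\}$ are disjoint. Membership is decidable in time $\mathrm{poly}(n)$. Define
$$(\kappa,d,q,m)(n)=\begin{cases}(\log\lambda_j,\ \log\lambda_j,\ \log\lambda_j,\ 0)&\text{if }n\in\mathcal W_j,\\(\lceil\sqrt n\rceil,\ 0,\ n,\ t(n))&\text{otherwise.}\end{cases}$$
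Within the windows $\log\lambda_j=\omega(\log n)$, so this is a profile.

*Item 1.* Take the generator of Theorem 4.1. At a security parameter $n$ outside the windows, it is already a PRI with stretch $t(n)$. Inside a window it has $m=0$, $d=\omega(\log n)$ and $q\le n$, and we use it in the circuit of Lemma 4.4. Theorem 4.1 lets us replace it there by the ideal map, after which Lemma 4.4 gives security.

*Item 2.* Take $\lambda=\lambda_j$ with $j$ large. Levels below $\log\lambda$ and levels in $\mathcal W_j$ have width $O(\log\lambda)$, so they are small for a suitable $a_0$. A large level thus has $n_j\le n\le T$ and lies in no window. By (10), both $m(n)=t(n)$ and $n$ are $\omega(\log T)$, uniformly over these levels. This gives (A).

For (B), note that $s'\le(1-\varepsilon/2)f(\lambda)$. A large level with $t(n)\le s'$ therefore has $n<\lambda$. For such a level, regularity gives
$$\frac{\ell(n)+8\log T}{m(n)-5\log T}=\frac{2n+\lceil\sqrt n\rceil+8\log T}{t(n)-5\log T}\le(2+o(1))\frac n{f(n)}\le(2+o(1))\frac\lambda{f(\lambda)}.$$
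Hence $rs'\le(2-\varepsilon+o(1))\lambda$, and Theorem 5.1 applies. ∎

*Remark 7.2.* Each of our three oracles also excludes PRUs, and PRIs with $O(\log\lambda)$ stretch, on any number $\nu=\omega(\log\lambda)$ of input qubits. In that case $s'=O(\log\lambda)$, and $a_0$ can be chosen so that, at the security parameters used above, every large level has $m(n)>s'$. Then $r=0$ and Theorem 5.1 applies. In particular, this recovers the separation of [Hha26].

## A From Oracle Separations to Black-Box Impossibility

We recall the standard argument of [CM24, CCS24]. Fix an oracle $\mathcal O$ as in Theorem 6.1, 6.2 or 7.1. Let $\tilde G$ be the purified circuit of the secure generator in item 1 of that theorem. Suppose that $(\mathsf C,\mathsf R)$ is a black-box construction, from this primitive, of a PRI excluded by item 2.

Our oracle gates are available with inverses, conjugates, transposes and controls. Every kind of query in Definition 1.2 to an efficient $\mathcal O$-circuit can therefore be carried out efficiently relative to $\mathcal O$.

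It follows that $\mathsf C^{\tilde G}$ is a candidate relative to $\mathcal O$, so some QPT adversary $\mathcal A^{\mathcal O}$ breaks it. Let $\tilde{\mathcal A}$ be the purified circuit of this adversary. Then $\mathsf R^{\tilde{\mathcal A},\tilde G}$ is QPT relative to $\mathcal O$ and breaks the generator, contradicting item 1. ∎
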